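\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ai}{A_{\mathrm{inc}}}
\newcommand{\gh}{\hat g}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Robustly Chaotic Weak Chimeras]{Robustly Chaotic Weak Chimeras and Universal Dynamics in Two Populations of Phase Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Identical oscillators can split into groups with different average frequencies. For two populations of $n$ phase oscillators, Bick and Ashwin proved that such weak chimeras exist if the coupling strength~$\e$ between the populations is small, and found numerically that they can be chaotic. We prove that chaos occurs and remove the smallness assumption. Given $n\geq2$ and a compact interval $I\subset(-\infty,1]$, there is a coupling function with a robustly chaotic chimera attractor for every $\e\in I$ if and only if $1\notin I$ and, in case $n\leq3$, also $0\notin I$. If $0,1\notin I$, the return map of the chimera can approximate any orientation-preserving diffeomorphism of~$\R^{2n-2}$ on any compact set. This yields uniformly hyperbolic attracting weak chimeras with $n-1$ positive Lyapunov exponents, down to the minimal network of four oscillators.
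\end{abstract}

\maketitle

\section{Introduction}

A network of identical oscillators need not behave uniformly. The best known examples are chimera states, in which coherent and incoherent oscillators coexist~\cite{KB}. A standard setting for them consists of two populations that interact more weakly with each other than internally~\cite{AMSW}. For finite networks, Ashwin and Burylko~\cite{AB} made the notion precise: on a \emph{weak chimera} some oscillators share their average frequency and others do not.

We study two populations of $n\geq 2$ oscillators whose phases $x_k,y_k\in\T=\R/2\pi\mathbb Z$ obey
\begin{equation}\label{eq:net}
\begin{aligned}
\dot x_k&=\frac1n\sum_{j=1}^n g(x_k-x_j)+\frac{\e}{n}\sum_{j=1}^n g(x_k-y_j),\\
\dot y_k&=\frac1n\sum_{j=1}^n g(y_k-y_j)+\frac{\e}{n}\sum_{j=1}^n g(y_k-x_j).
\end{aligned}
\end{equation}
All interactions use the same smooth coupling function $g:\T\to\R$. Bick and Ashwin~\cite[Theorem~3]{BA} started from an incoherent invariant set of one population that has a Lyapunov function. After changing~$g$ near zero, they obtained weak chimeras of~\eqref{eq:net} for all sufficiently small $\e\geq0$. Their theorem gives no information about the dynamics on these sets, and the evidence for chaos at $\e>0$ is numerical.

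Bick~\cite{Bick} extended the persistence theorem to weak chimeras without symmetry, again for small~$\e$ and with numerical evidence for chaos. Periodic weak chimeras occur for $n=2$ and sinusoidal coupling~\cite{PAAL}. Chaotic ones were found numerically for $n=2$ when the coupling functions within and between the populations have different phase lags~\cite{BPM,BMB}. For a single population of four oscillators, chaos was observed in~\cite{BTPRA}. Karatetskaia, Kazakov, Safonov and Turaev~\cite{KKST} gave conditions on~$g$ under which such a population has Lorenz attractors. These are pseudohyperbolic, a property that Turaev and Shilnikov~\cite{TS} showed to withstand weak periodic forcing. Combining these works with~\cite{BA} is the natural route to chaotic weak chimeras for $n=4$ and small~$\e$, and we do not claim that idea as new. It gives no control of the range of~$\e$, and it cannot work for $n\leq3$, where an isolated population is never chaotic. For which population sizes and coupling strengths do chaotic weak chimeras attract an open set of initial conditions, and which dynamics can they carry?

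We answer the first question for all $\e\leq1$. One trigonometric polynomial~$g$ can be made to give a robustly chaotic chimera attractor throughout a prescribed compact interval of~$\e$, unless the interval contains~$1$, or it contains~$0$ and $n\leq3$. In these two cases no coupling function does so (Theorem~\ref{thm:class}). This rests on two constructions. Theorem~\ref{thm:persist} strengthens the theorem of Bick and Ashwin: the unspecified small range of~$\e$ becomes an arbitrary compact interval in $(-\infty,1)$, and pseudohyperbolic chaos persists on all of it. Theorem~\ref{thm:univ} addresses the second question. It shows that the interaction between the populations can produce an essentially arbitrary return map on a cross-section of full dimension $2n-2$. Its proof adapts the Lie algebraic method of ensemble control~\cite{ABS,AS} to the scattering of one population by the other.

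Section~\ref{sec:tools} collects general facts about maps and flows. In Section~\ref{sec:chim} we define chimera attractors and identify two obstructions. Sections~\ref{sec:persist} and~\ref{sec:univ} contain the two constructions. In Section~\ref{sec:ex} we apply them to Lorenz and Plykin attractors and deduce the classification. We end with some open questions.

\section{Persistence and approximation of maps}\label{sec:tools}

The arguments in this section are standard, and we record them in the form needed later. Smooth means $C^\infty$. For a linear map~$L$ we write $\mathbf m(L)=\min_{|v|=1}|Lv|$, and we set $\one=(1,\dots,1)$.

\subsection{Persistence of positive Lyapunov exponents}

Let $N\subset\R^d$ be compact and let~$f$ be a $C^1$ embedding of a neighborhood of~$N$ into~$\R^d$ with $f(N)\subset\inte N$. Put $\Lambda(f)=\bigcap_{k\geq0}f^k(N)$. The following notion is that of~\cite{TS}.

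\begin{defn}
The set $\Lambda(f)$ is \emph{pseudohyperbolic} if there are a continuous invariant splitting $E^s\oplus E^{cu}$ over it and $m\geq1$ such that at each of its points
\begin{equation}\label{eq:ph}
\|Df^m|_{E^s}\|<\tfrac12\min\{1,\mathbf m(Df^m|_{E^{cu}})\},\qquad |\det Df^m|_{E^{cu}}|>2.
\end{equation}
\end{defn}

\begin{lem}\label{lem:ph}
Suppose that $\Lambda(f)$ is pseudohyperbolic. There is $\lambda>0$ such that for every~$\tilde f$ sufficiently $C^1$-close to~$f$ the set $\Lambda(\tilde f)$ is pseudohyperbolic and $\liminf_{k\to\infty}\frac1k\log\|D\tilde f^k(z)\|\geq\lambda$ for all $z\in N$.
\end{lem}

\begin{proof}
We may assume $m=1$. Extend the splitting continuously to a neighborhood of $\Lambda(f)$ and consider the cones $|v^s|\leq a|v^{cu}|$. Take~$a$ small and then a small compact neighborhood~$W$ of $\Lambda(f)$. On~$W$ the derivative~$Df$ maps each cone strictly into the next. It also multiplies volume by more than~$2$ on every subspace of dimension $\dim E^{cu}$ inside a cone. Moreover $f^j(N)\subset\inte W$ for some~$j$. These properties and $f(N)\subset\inte N$ pass to~$\tilde f$. Hence $\|D\tilde f^k(z)\|\geq c\,2^{k/\dim E^{cu}}$ on~$N$ for some $c>0$. The first inequality in~\eqref{eq:ph} makes the splitting dominated, so it continues to a nearby invariant splitting over $\Lambda(\tilde f)$ \cite[Appendix~B]{BDV}. The strict inequalities~\eqref{eq:ph} persist.
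\end{proof}

\subsection{Approximation of flows by compositions}

Let~$\Pi$ be a compact metric space of parameters and $U\subset\R^d$ an open ball. A \emph{family} is a map or vector field that depends on a parameter in~$\Pi$ and is smooth in $z\in\R^d$, with all $z$-derivatives jointly continuous. Compositions and brackets are taken at fixed parameter. Limits and error terms refer to all $z$-derivatives, uniformly on compact sets of parameters and points. In a limit we require each compact subset of the limiting domain to lie eventually in the domains of the approximations. For a family~$X$ of vector fields on~$U$, the flow $\exp(tX)$ is defined wherever the trajectory stays in~$U$ between times~$0$ and~$t$.

\begin{lem}\label{lem:euler}
If $f_m=\id+\frac TmX+o(\frac1m)$, then the $m$th iterate of~$f_m$ converges to $\exp(TX)$. The distance between its $k$th iterate and $\exp(\frac{kT}mX)$ tends to zero uniformly in $k\leq m$.
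\end{lem}

\begin{proof}
Near a compact set of trajectories, $f_m$ differs by $o(1/m)$ from $\exp(\frac TmX)$, which has Lipschitz constant $1+O(1/m)$. The error after $k\leq m$ steps is therefore $o(1)$. The tangent maps of~$f_m$ satisfy the same hypothesis for the variational equation of~$X$, so the derivatives converge by induction.
\end{proof}

Fix a set of families of diffeomorphisms of~$\R^d$, called \emph{letters}. A \emph{word} is a composition $E^M\circ\dots\circ E^1$ of letters, and its \emph{initial parts} are $E^i\circ\dots\circ E^1$ for $i\leq M$. A family~$f$ from an open subset of $\Pi\times U$ to~$U$ is \emph{reachable} if, on every compact subset~$Z$ of its domain and for every~$r$, it is a $C^r$ limit of words whose initial parts all map~$Z$ into~$U$. Compositions and limits of reachable families are reachable. A family~$X$ of vector fields on~$U$ is \emph{admissible} if $\exp(tX)$ is reachable for every $t\in\R$.

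\begin{lem}\label{lem:lie}
\begin{enumerate}[(a)]
\item If for every $T\in\R$ there are reachable families $f_m=\id+\frac TmX+o(\frac1m)$, then~$X$ is admissible.
\item The admissible families form a closed Lie algebra.
\item Let $z^0\in U$. Suppose that the field $z-z^0$ and all families that are constant in~$z$ are admissible. If~$Y$ is admissible, so is the linear family $DY(z^0)z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) follows from Lemma~\ref{lem:euler}. For~(b), scalar multiples are immediate. For sums and brackets apply~(a) to $\exp(hX)\exp(hY)=\id+h(X+Y)+O(h^2)$ and to
\[
\exp(-hY)\exp(-hX)\exp(hY)\exp(hX)=\id+h^2[X,Y]+O(h^3),
\]
exchanging~$X$ and~$Y$ to get the other sign. Closedness follows from the continuous dependence of flows on vector fields.

For~(c) put $\tilde Y=Y-Y(z^0)$ and $\phi(z)=z^0+h(z-z^0)$ with $0<h<1$. Both $\phi:U\to\phi(U)\subset U$ and its inverse are reachable. The field $h^{-1}\tilde Y\circ\phi$ has the flow $\phi^{-1}\circ\exp(t\tilde Y)\circ\phi$, so it is admissible. Let $h\to0$ and add a constant family.
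\end{proof}

\section{Chimera attractors for two populations}\label{sec:chim}

\subsection{Frequency separation and chaos}

Let~$\Phi_t$ be the flow of~\eqref{eq:net}. It commutes with a common shift of all phases and so induces a \emph{reduced flow} on $\T^{2n}/\T$. Let~$A$ be a compact invariant set and~$\varphi$ one of the $2n$ phases, lifted to~$\R$ along trajectories. Its \emph{frequency interval} is
\[
\Omega_\varphi(A)=\Big[\inf_A\liminf_{t\to\infty}\frac{\varphi(t)}t,\ \sup_A\limsup_{t\to\infty}\frac{\varphi(t)}t\Big].
\]
Two phases $\varphi,\varphi'$ are \emph{frequency synchronized} if $(\varphi(t)-\varphi'(t))/t\to0$ on~$A$. Following~\cite{BA}, a compact, connected, chain-recurrent invariant set is a \emph{weak chimera} if two oscillators are frequency synchronized and their frequency interval is disjoint from that of a third.

\begin{defn}
A \emph{chimera attractor} is a nonempty compact, invariant, asymptotically stable set~$A$ on which the oscillators of each population are frequency synchronized and $\Omega_{x_k}(A)\cap\Omega_{y_j}(A)=\emptyset$ for all $k,j$. It is \emph{chaotic} if there is $\lambda>0$ such that
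\[
\liminf_{t\to\infty}\frac1t\log\|D\Phi_t\|\geq\lambda
\]
at every point of its basin. It is \emph{robustly chaotic} if every sufficiently $C^1$-close vector field that commutes with the phase shift has a chaotic chimera attractor near~$A$.
\end{defn}

We do not require~$A$ to be transitive. The $\omega$-limit set of every point in its basin is a weak chimera. The perturbations allowed include changes of~$g$ and~$\e$, as well as unequal intrinsic frequencies.

\begin{lem}\label{lem:crit}
Let~$N$ be a compact subset of a local cross-section of the reduced flow, and let~$P$ be an iterate of the first return map with $P(N)\subset\inte N$. Suppose that on the orbit segments from $z\in N$ to $P(z)$
\begin{enumerate}[(i)]
\item each phase difference within a population omits some fixed value in~$\T$;
\item the mean velocity of each~$x_k$ is larger, and that of each~$y_k$ is smaller, than some fixed number~$\omega_*$.
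\end{enumerate}
Then the orbits through $\Lambda(P)$ lift to a chimera attractor $A\subset\T^{2n}$. If $\Lambda(P)$ is pseudohyperbolic, then~$A$ is robustly chaotic.
\end{lem}

\begin{proof}
The set~$A$ is compact and asymptotically stable because $\Lambda(P)$ is, and every reduced orbit in its basin meets~$N$. By~(i), lifted differences within a population stay bounded. By compactness~(ii) holds with a uniform margin, so the frequency intervals lie on opposite sides of~$\omega_*$. Return times are bounded, and~$DP^k$ is obtained from~$D\Phi_t$ by uniformly bounded projections. Thus Lemma~\ref{lem:ph} shows that~$A$ is chaotic if $\Lambda(P)$ is pseudohyperbolic. All hypotheses are $C^1$-open.
\end{proof}

\subsection{Two obstructions}

\begin{lem}\label{lem:obs}
A chaotic chimera attractor of~\eqref{eq:net} contains a weak chimera of positive topological entropy. No such attractor exists if $\e=1$, or if $\e=0$ and $n\leq3$.
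\end{lem}

\begin{proof}
Multiply the vector field by a smooth function $\chi\geq0$ that is supported in the basin of~$A$ and equals~$1$ on a forward invariant neighborhood of~$A$. Let~$f$ be the resulting time-one map. Kozlovski's formula~\cite{Koz} for smooth maps of compact manifolds states that
\[
h_{\mathrm{top}}(f)=\lim_{k\to\infty}\frac1k\log\int\|(Df^k)^\wedge\|\,d\mathrm{vol},
\]
where~$\wedge$ denotes the action on the full exterior algebra. On a set of positive volume we have $\|Df^k\|\geq e^{\lambda k/2}$ for all~$k$ beyond some fixed index. Hence $h_{\mathrm{top}}(f)>0$. All recurrent points of~$f$ outside~$A$ are fixed, so~$A$ carries an ergodic measure of positive entropy for the flow. Its support is an $\omega$-limit set and therefore a weak chimera.

For $\e=1$ the network is fully symmetric. Oscillators cannot pass each other, so all of them are frequency synchronized~\cite{AB}. For $\e=0$ and $n\leq3$ the system is a product of two circle group extensions of flows on~$\T^{n-1}$. Flows on circles and compact surfaces have zero entropy~\cite{Young}, and compact group extensions preserve entropy~\cite{Bowen}.
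\end{proof}

\section{Persistence of weak chimeras beyond weak coupling}\label{sec:persist}

A single population evolves by
\begin{equation}\label{eq:one}
\dot y_k=\frac1n\sum_{j=1}^ng(y_k-y_j).
\end{equation}
It preserves the diagonal $\Delta=\{y_1=\dots=y_n\}$ and the region $\mathcal C=\{y_1<\dots<y_n<y_1+2\pi\}$. In the coordinates $v_k=y_k-y_n$, $k<n$, write~$X$ for its reduced vector field and~$\psi_t$ for the flow of~$X$. A compact, invariant, asymptotically stable set $\Ai\subset\mathcal C$ is the maximal invariant set of a neighborhood, so it is invariant under phase shifts. We call it pseudohyperbolic if $\Ai/\T$ is pseudohyperbolic for~$\psi_1$.

For the rest of the paper fix a smooth even function $B:\R\to[0,1]$ that equals~$1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. As in~\cite{BA}, we separate the frequencies by raising~$g$ near zero. The new observation is that a narrow even bump, however high, hardly disturbs the populations as they pass each other, provided that $\e<1$.

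\begin{thm}\label{thm:persist}
Let $\Ai\subset\mathcal C$ be compact, invariant and asymptotically stable for~\eqref{eq:one}. Let~$V$ be a neighborhood of~$\Ai$ and $I\subset(-\infty,1)$ a compact interval. There is a smooth coupling function~$\gh$, equal to~$g$ outside an arbitrarily small neighborhood of zero, such that~\eqref{eq:net} with coupling function~$\gh$ has a chimera attractor $A_\e\subset\Delta\times V$ for every $\e\in I$. If~$\Ai$ is pseudohyperbolic, then every~$A_\e$ is robustly chaotic.
\end{thm}

\begin{proof}
Choose compact neighborhoods $N\subset\inte N'$ of $\Ai/\T$ in its basin such that~$N'$ lifts into $V\cap\mathcal C$ and $\psi_t(N)\subset\inte N$ for $t>0$. Let $3\theta_0>0$ be a lower bound for the distance between any two phases of a configuration in~$N'$. Put $M=(1+\max_I|\e|)\|g\|_{C^1}$ and fix $\kappa\geq4M$ with
\begin{equation}\label{eq:kappa}
e^{-\kappa/2}<\tfrac12\min\big\{1,\min_N\mathbf m(D\psi_1)\big\}.
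\end{equation}
For $|s|\leq\pi$ define
\[
\gh(s)=g(s)+(\omega-\kappa s)B(s/\eta),\qquad \omega=\frac{n\nu}{n-1},\qquad\nu=2\pi m.
\]
We take first the integer~$m$ large and then $\eta\in(0,\theta_0)$ small. All estimates are uniform in $\e\in I$.

\emph{Step 1: averaging.} On the invariant subspace $\Delta\times\T^n$, let~$x$ be the common phase of the first population. Put $s_j=x-y_j$ and $\theta=s_n$. For $v\in N'$ the \emph{layers} $|s_j|\leq\eta$ are disjoint from each other and from the section $\theta=\theta_0$. Outside the layers the network coincides with
\begin{equation}\label{eq:aux}
\begin{aligned}
\dot x&=\omega+g(0)+\frac\e n\sum_jg(s_j),\\
\dot y_k&=\frac\omega n+\frac1n\sum_jg(y_k-y_j)+\e g(-s_k).
\end{aligned}
\end{equation}
Consider~\eqref{eq:aux} on the whole space. It has $\dot s_j=\nu+O(1)$ and
\[
\frac{dv_k}{d\theta}=\frac1\nu\big(X_k(v)+\e g(v_k-\theta)-\e g(-\theta)\big)+O(\nu^{-2}).
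\]
The terms containing~$\e$ cancel on integration over~$\theta$. So the first return map to $\theta=\theta_0$ is $\id+\frac1mX+O(m^{-2})$. By Lemma~\ref{lem:euler}, for large~$m$ the $m$th return map is as close to~$\psi_1$ in $C^1(N)$ as we wish, and~$v$ stays in $\inte N'$ meanwhile. The time taken tends to~$1$, so we may assume that it exceeds~$3/4$. Since $\max I<1$, we may also assume
\begin{equation}\label{eq:nu}
\nu(1-\e B(\sigma))>2M+2\qquad\text{for all }\sigma\in\R,\ \e\in I.
\end{equation}
Fix such an~$m$.

\emph{Step 2: crossing the layers.} In the $j$th layer put $\sigma=s_j/\eta$. Up to $O(\eta)$, the bump adds $\e\omega B(\sigma)/n$ to~$\dot x$ and $\e\omega B(\sigma)$ to~$\dot y_j$. For the actual network we therefore have
\begin{equation}\label{eq:layer}
\dot s_j=\nu(1-\e B(\sigma))+b_j(v)+O(\eta),\qquad|b_j|\leq2M.
\end{equation}
All velocities are smooth functions of $(v,\sigma,\eta,\e)$, including at $\eta=0$. By~\eqref{eq:nu} we can use $\sigma\in[-1,1]$ as the independent variable. Then $dv/d\sigma$ and $dt/d\sigma$ are~$\eta$ times smooth functions. The crossing thus takes time $O(\eta)$ and acts on~$v$ as $\id+O(\eta)$ in~$C^1$. The same is true for~\eqref{eq:aux}.

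In~$m$ turns there are~$mn$ crossings. The transition maps between them are the same for both systems, and by transversality they are bounded in~$C^2$ uniformly in~$\eta$. Hence the $m$th return map~$P_0$ of the network on $\Delta\times\T^n$ converges in $C^1(N)$ to that of~\eqref{eq:aux} as $\eta\to0$. We may therefore assume that $P_0(N)\subset\inte N$, that~$v$ stays in $\inte N'$, and that~\eqref{eq:kappa} holds with~$P_0$ in place of~$\psi_1$. If~$\Ai$ is pseudohyperbolic, Lemma~\ref{lem:ph} lets us assume that $\Lambda(P_0)$ is too.

\emph{Step 3: transverse stability.} Near~$\Delta$ write $x_k=x+u_k$ with $\sum u_k=0$, and keep the section $x-y_n=\theta_0$. Along $u=0$ the $u$-directions decouple from all others in the variational equation, and
\[
\dot u=\Big(g'(0)-\kappa+\frac\e n\sum_j\gh'(s_j)\Big)u.
\]
Outside the layers the coefficient is at most $M-\kappa\leq-3\kappa/4$. By~\eqref{eq:layer}, its time integral over one crossing is
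\[
\frac{\e\omega}n\int_{-1}^1\frac{B'(\sigma)\,d\sigma}{\nu(1-\e B(\sigma))+b_j(v)}+O(\eta),
\]
with~$v$ frozen at its value on entry. The integral vanishes because $B(-1)=B(1)$. For small~$\eta$ the transverse multiplier over~$m$ turns is consequently less than $e^{-\kappa/2}$.

It follows that, for small~$\rho$, the full $m$th return map~$P$ sends $N\times\{|u|\leq\rho\}$ into its interior, with $\Lambda(P)=\Lambda(P_0)\times\{0\}$. If $\Lambda(P_0)$ is pseudohyperbolic, add the $u$-directions to~$E^s$. By~\eqref{eq:kappa} for~$P_0$, the inequalities~\eqref{eq:ph} still hold.

\emph{Step 4: frequencies.} On $u=0$ and outside the layers, $|\dot x-\omega|\leq M$ and $|\dot y_k-\omega/n|\leq M$. The layers take time $O(\eta)$, and the velocities in them are bounded independently of~$\eta$. Since $\nu>2M+2$, condition~(ii) of Lemma~\ref{lem:crit} holds with $\omega_*=\omega-\nu/2$ for small~$\eta$ and~$\rho$. Condition~(i) holds because $x_k-x_j\neq\pi$ and $y_k-y_j\neq0$ for $k\neq j$. That lemma completes the proof.
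\end{proof}

Replacing~$g$ by~$-g$ reverses time and gives the corresponding existence result for repelling sets. By the proof of Lemma~\ref{lem:obs}, the interval~$I$ cannot be allowed to contain~$1$.

\section{Universal dynamics of weak chimeras}\label{sec:univ}

In Theorem~\ref{thm:persist} the dynamics come from one population. We now let the interaction between the populations generate them. Put $d=2n-2$, the dimension of a cross-section of the reduced flow.

\begin{thm}\label{thm:univ}
Let $n\geq2$ and let $I\subset(-\infty,1)\setminus\{0\}$ be a compact interval. Let~$f$ be a smooth orientation-preserving diffeomorphism of~$\R^d$, let $N\subset\R^d$ be compact, and let $r\geq1$ and $\delta>0$. There are a smooth coupling function~$g$ and an affine chart on the section $x_1-y_1=\pi$ of the reduced flow such that for every $\e\in I$ the first return map~$P_\e$ is defined near~$N$ and
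\[
\|P_\e-f\|_{C^r(N)}<\delta.
\]
During each return from~$N$ the phase differences within the populations stay in $(-1,1)$, and the mean velocities of the~$x_k$ and the~$y_k$ are within~$\delta$ of~$1$ and~$1/n$, respectively.
\end{thm}

The coupling function will consist of the bump~$B$, which makes one population drift past the other, and many small pieces placed far apart. Each piece slightly deforms the populations when they pass it. Every piece is met twice per turn, once through $x_k-y_j$ and once through $y_j-x_k$, so we must control both passages at once. We work with phases on the real line until the last step.

\subsection{Scattering maps}

The \emph{shape} of $(x,y)\in\R^n\times\R^n$ is its class $z=([x],[y])$ in $(\R^n/\R\one)^2\cong\R^d$. We use the coordinates
\[
z_k=x_k-x_n,\qquad z_{n-1+k}=y_k-y_n\qquad(1\leq k<n),
\]
and write $\partial_i=\partial/\partial z_i$. For $p,q\in C_c^\infty(\R)$ consider
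\begin{equation}\label{eq:scat}
\dot x_k=1+\sum_jp(x_k-y_j),\qquad\dot y_j=\sum_kq(x_k-y_j).
\end{equation}
If $n(\|p\|_\infty+\|q\|_\infty)\leq\frac12$, every $x_k-y_j$ increases with speed at least~$\frac12$. The shape is then constant for large negative and for large positive times. Either of these two values determines the solution up to a time shift and a common translation. The \emph{scattering map} $S[p,q]$, which takes the incoming shape to the outgoing one, is thus a diffeomorphism of~$\R^d$. The total variation of the shape along a solution is at most $c_n(\|p\|_{L^1}+\|q\|_{L^1})$, where~$c_n$ depends only on~$n$. The substitution
\begin{equation}\label{eq:sym}
(x,y,p,q)\mapsto(t\one-y,\ t\one-x,\ -q,\ -p)
\end{equation}
preserves the form of~\eqref{eq:scat} and exchanges the roles of the populations.

\begin{lem}\label{lem:exp}
For $p,q\in C_c^\infty(\R)$ and small $a,b\in\R$,
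\[
S[ap,bq]=\id+ab\,X_C+a^2b\,X_{21}+ab^2X_{12}+O\big((|a|+|b|)^4\big)
\]
with smooth vector fields $X_{21},X_{12}$. Here $C(u)=\int p(t+u)q(t)\,dt$ and
\[
X_C=n\sum_{k,i}C(x_k-x_i)\,\partial_{x_k}-n\sum_{j,i}C(y_j-y_i)\,\partial_{y_j}.
\]
\end{lem}

\begin{proof}
The map is smooth in $(a,b,z)$. If $b=0$, then~$y$ is constant and every~$x_k$ solves $\dot x=1+aH(x)$ with $H(x)=\sum_jp(x-y_j)$. Compared with free motion, each~$x_k$ gains the same amount
\begin{equation}\label{eq:gain}
\int\frac{aH(x)}{1+aH(x)}\,dx.
\end{equation}
So $S[ap,0]=\id$, and $S[0,bq]=\id$ by~\eqref{eq:sym}. This gives the form of the expansion.

To first order, the solution that starts as $(x+t\one,y)$ is displaced by $a\sum_i\int_{-\infty}^tp(t'+x_k-y_i)\,dt'$ in~$x_k$ and by $b\sum_i\int_{-\infty}^tq(t'+x_i-y_j)\,dt'$ in~$y_j$. Insert this into~\eqref{eq:scat} and integrate by parts. The coefficients of~$ab$ in the final displacements of~$x_k$ and~$y_j$ are
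\[
\sum_{i,j}\int p(t+x_k-y_j)q(t+x_i-y_j)\,dt,\qquad
-\sum_{i,k}\int p(t+x_k-y_i)q(t+x_k-y_j)\,dt,
\]
and these are the components of~$X_C$.
\end{proof}

The field~$X_C$ acts on the two populations separately. Their shapes influence each other at third order.

\begin{lem}\label{lem:cross}
For every nonempty open set $U\subset\R^d$ there are $z^0\in U$ and $p,q$ such that $DX_{21}(z^0)z=z_n\sum_{k<n}e_k\partial_k$ with constants~$e_k$ and $e_1\neq0$. Likewise there are $z^0\in U$ and $p,q$ such that $DX_{12}(z^0)z=z_1\sum_{k<n}e_k\partial_{n-1+k}$ with $e_1\neq0$.
\end{lem}

\begin{proof}
By~\eqref{eq:sym} it suffices to prove the first claim. Choose $z^0=([\alpha],[\beta])\in U$ with the $2n$ numbers $\alpha_k,\beta_j$ rationally independent. Let $\rho\geq0$ be smooth, with integral~$1$ and support close to~$0$. Set
\[
p(s)=\rho(s+\beta_1)+\rho(s+\beta_n),\qquad q(s)=\rho(s-c).
\]
Along the free solution $(\alpha+t\one,\beta)$, the function~$p$ acts near the times $\beta_j-\beta_i-\alpha_k$ with $i\in\{1,n\}$, and~$q$ acts near the times $c+\beta_j-\alpha_k$. For all but finitely many~$c$ these two sets of times are disjoint. Define
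\[
\ell_k=\#\{l:c+\beta_1-\alpha_l<-\alpha_k\}-\#\{l:c+\beta_n-\alpha_l<-\alpha_k\}.
\]
By rational independence, exactly one of the four counts in $\ell_1-\ell_n$ jumps when~$c$ passes through $\alpha_n-\alpha_1-\beta_1$. We can therefore fix~$c$ so that the two sets of times are disjoint and $\ell_1\neq\ell_n$. Take the support of~$\rho$ small, then $a,b$ small and the incoming shape close to~$z^0$. Now~$p$ and~$q$ never act simultaneously.

While~$q$ acts, all~$x_k$ have unit speed and each~$y_j$ meets them one at a time. Each encounter moves~$y_j$ by $h(b)=\int b\rho/(1-b\rho)=b+O(b^2)$. Every~$y_j$ has~$n$ encounters, so $[y]$ is restored at the end.

While~$p$ acts, $y$ is at rest, and~$x_k$ gains the amount~\eqref{eq:gain} taken over the bump of~$H$ that it is crossing. These bumps lie near the points $\beta_j-\beta_i$ with $i\in\{1,n\}$. The points are distinct, except that $(j,i)=(1,1)$ and $(n,n)$ both give~$0$. An isolated bump contributes the same gain to every~$x_k$. The double bump contributes
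\[
2a-2a^2\big(R(0)+R(v)\big)+O(a^3),\qquad R(v)=\int\rho(s)\rho(s+v)\,ds,
\]
where~$v$ is the current value of $y_1-y_n-z_n^0$. The oscillator~$x_k$ crosses it near time~$-\alpha_k$. At that time $v=z_n-z_n^0+\ell_kh(b)$, where~$z$ is the incoming shape. Near~$z^0$ we obtain
\[
X_{21}=-2R'(z_n-z_n^0)\sum_{k<n}(\ell_k-\ell_n)\,\partial_k.
\]
Since $R''(0)=-\int(\rho')^2\neq0$, the claim follows.
\end{proof}

\subsection{Controlling both passages}

Call a ball $U\subset\R^d$ \emph{separated} if the $2n(n-1)$ functions $x_k-x_i$ and $y_k-y_i$, $k\neq i$, map~$\overline U$ onto pairwise disjoint intervals. This refines the coupling function separation of~\cite{Bick}. Write $\check p(s)=p(-s)$ and let $\Pi=I\times\{+1,-1\}$, with elements $(\e,\sigma)$. Fix $\tau>0$ with $4n\tau\max_I|\e|\leq1$. As letters we take the families
\begin{equation}\label{eq:letters}
E_{\e,+}=S[\e p,\e q],\qquad E_{\e,-}=S[\e\check q,\e\check p]^{-1},
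\end{equation}
where~$p$ and~$q$ have supremum and~$L^1$ norms less than~$\tau$.

\begin{prop}\label{prop:control}
Let~$U$ be separated and let~$I$ be a compact interval not containing~$0$. For every smooth vector field~$X$ on~$U$, the family equal to~$X$ for $\sigma=+1$ and to~$0$ for $\sigma=-1$ is admissible.
\end{prop}

\begin{proof}
Let $E(a,b)$ be the letter given by $(ap,bq)$. The pairs $(p,q)$ and $(\check q,\check p)$ have the same function~$C$. With $\gamma=\sigma\e^2$, Lemma~\ref{lem:exp} therefore gives
\[
E(a,b)=\id+ab\,\gamma X_C+a^2b\,Y+ab^2\,Y'+O\big((|a|+|b|)^4\big),
\]
where $Y=\e^3X_{21}$ and $Y'=\e^3X_{12}$ for $\sigma=+1$. For small~$h$ of either sign,
\begin{align*}
E(h,\pm h)&=\id\pm h^2\gamma X_C+O(h^3),\\
E(h,h)\circ E(-h,h)&=\id+2h^3Y+O(h^4),\\
E(h,h)\circ E(h,-h)&=\id+2h^3Y'+O(h^4).
\end{align*}
By Lemma~\ref{lem:lie}(a), the families $\gamma X_C$, $Y$ and~$Y'$ are admissible.

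\emph{Step 1: fields within a population.} If~$q$ runs through an approximate identity, then $C\to p$. So $\gamma X_C$ is admissible for every $C\in C_c^\infty(\R)$. Let $(s,\partial)$ be one of the pairs $(x_k-x_i,\partial_{x_k})$ or $(y_k-y_i,\partial_{y_k})$ with $k\neq i$. Since~$U$ is separated, we can prescribe~$C$ on the range of~$s$ and make it vanish on the ranges of the other differences. The terms with $C(0)$ do not change the shape. Hence $\gamma\,c(s)\partial$ is admissible for every smooth function~$c$ on~$\R$. From
\[
[\gamma\partial,\gamma^jc(s)\partial]=\gamma^{j+1}c'(s)\partial
\]
we get $\gamma^jc(s)\partial$ for all $j\geq1$. The function~$\gamma$ is injective and nowhere zero on~$\Pi$. By the Stone--Weierstrass theorem, $\chi\,c(s)\partial$ is admissible for every continuous $\chi:\Pi\to\R$. In particular the hypotheses of Lemma~\ref{lem:lie}(c) hold at every $z^0\in U$.

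Let~$\mathfrak L$ be the set of vector fields~$X$ on~$U$ such that $\chi X$ is admissible for every continuous~$\chi$ that vanishes for $\sigma=-1$. It is a closed Lie algebra. It contains all fields $c(z_i)\partial_i$. It also contains $z_j\partial_i=z_i\partial_i-(z_i-z_j)\partial_i$ whenever~$z_i$ and~$z_j$ belong to the same population.

\emph{Step 2: fields between the populations.} Take $z^0,p,q$ from the first part of Lemma~\ref{lem:cross}. By Lemma~\ref{lem:lie}(c), the family $DY(z^0)z$ is admissible. If~$\chi$ vanishes for $\sigma=-1$, then
\[
[DY(z^0)z,\ \chi z_1\partial_1]=\chi\,\e^3e_1\,z_n\partial_1.
\]
Since $\e^3e_1\neq0$, we have $z_n\partial_1\in\mathfrak L$. The same argument with~$Y'$ gives $z_1\partial_n\in\mathfrak L$. For distinct $i,j,l$ we have $[z_j\partial_l,z_l\partial_i]=z_j\partial_i$. Thus $z_j\partial_i\in\mathfrak L$ for all $i,j$.

\emph{Step 3: all fields.} For $j\neq i$ and a polynomial~$F$ we have $[z_j\partial_i,F\partial_i]=z_j(\partial_iF)\partial_i$. Starting from $z_i^m\partial_i$, such brackets give $F\partial_i$ for every monomial~$F$ of degree~$m$. So~$\mathfrak L$ contains all polynomial vector fields, and these are dense.
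\end{proof}

\subsection{Passing the central bump}

The passage through~$B$ is described by~\eqref{eq:scat} with $p=q=\e B/(n-1)$, which need not be small. Put
\[
h_\e=\frac n{n-1}\int\frac{\e B(s)}{1-\e B(s)}\,ds,\qquad h^*=\max_{\e\in I}|h_\e|.
\]
Fix $\beta\in\R^n$ whose differences $\beta_j-\beta_i$, $j\neq i$, are distinct and exceed $3+h^*$ in absolute value. Let $z^*=(0,[\beta])$ and $D=1+h^*+\max|\beta_j-\beta_i|$, and define the open set of shapes
\[
\mathcal F=\big\{|x_k-x_i|<\tfrac12\text{ and }2<|y_k-y_i|<D\text{ for all }k\neq i\big\}.
\]

\begin{lem}\label{lem:core}
For $\e\in I$, the scattering map~$G_\e$ for $p=q=\e B/(n-1)$ is defined on a fixed neighborhood of~$z^*$ and is smooth in $(z,\e)$. The shape stays in~$\mathcal F$ during the passage. Moreover, $G_\e(z^*)=z^*$ and $DG_\e(z^*)=\id$.
\end{lem}

\begin{proof}
Let all~$x_k$ equal~$x$ and let $[y]$ be close to $[\beta]$. While the distances between the~$y_j$ exceed~$2$, at most one $s_j=x-y_j$ lies in $[-1,1]$. It satisfies $\dot s_j=1-\e B(s_j)>0$. During this encounter~$y_j$ moves monotonically by~$h_\e$ and the other~$y_i$ rest. Between encounters~$x$ has unit speed. So each~$y_j$ is met exactly once, the distances change by at most~$h^*$, and $[y]$ is restored at the end. Thus~$G_\e$ fixes all shapes $(0,[y])$ near~$z^*$.

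A variation~$u$ of the first population with $\sum u_k=0$ decouples and solves $\dot u=\frac\e{n-1}\sum_jB'(s_j)u$. Each encounter multiplies it by
\[
\exp\Big(\frac1{n-1}\int_{-1}^1\frac{\e B'(s)}{1-\e B(s)}\,ds\Big)=1.
\]
Hence $DG_\e(z^*)=\id$. The other claims follow from smooth dependence on initial conditions and parameters.
\end{proof}

\subsection{Construction of the coupling function}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Choose closed balls $N_1,N_2$ with $N\subset\inte N_1$ and $N_1\subset\inte N_2$. Every orientation-preserving diffeomorphism of~$\R^d$ is smoothly isotopic to the identity \cite[\S6]{Milnor}. Let~$f_t$ be such an isotopy for~$f$, and let~$U_0$ be an open ball containing all the sets $f_t(N_2)$.

\emph{Step 1: the chart.} Choose $\alpha\in\R^n$ with differences so far apart that the functions $x_k-x_i$, $k\neq i$, have disjoint ranges on $([\alpha],0)+\overline{U_0}$. Put
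\[
\Psi(z)=z^*+\eta\big(([\alpha],0)+z\big),\qquad U=\Psi(U_0).
\]
For small $\eta>0$ the ball~$U$ is separated and $\overline U\subset\mathcal F$. By Lemma~\ref{lem:core} and Taylor's theorem, $\tilde G_\e=\Psi^{-1}G_\e\Psi$ equals $\id+O(\eta)$ in $C^r(U_0)$, uniformly in~$\e$. Fix~$\eta$ so small that also $\tilde G_\e(N_1)\subset\inte N_2$ and $\|f\circ\tilde G_\e-f\|_{C^r(N_1)}<\delta/2$. Fix~$\tau$ so small that, for the scatterings in~\eqref{eq:letters}, any solution with incoming shape in~$U$ has its shape in~$\mathcal F$ at all times.

\emph{Step 2: the word.} Freeze the time-dependent vector field of the isotopy $\Psi f_t\Psi^{-1}$ on short time intervals. This approximates $\Psi f\Psi^{-1}$ near $\Psi(N_2)$, with all derivatives, by compositions of flows whose trajectories stay in~$U$. By Proposition~\ref{prop:control} there is a word $w=E^M\circ\dots\circ E^1$ with the following properties, uniformly in~$\e$. Its initial parts map $\Psi(N_2)$ into~$U$. On this set, $w_{\e,+}$ is as close to $\Psi f\Psi^{-1}$ and~$w_{\e,-}$ as close to the identity in~$C^r$ as we wish. In particular we can arrange that $w_{\e,-}^{-1}(\Psi(N))\subset\inte\Psi(N_1)$ and
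\begin{equation}\label{eq:approx}
\big\|\Psi^{-1}\circ w_{\e,+}\circ G_\e\circ w_{\e,-}^{-1}\circ\Psi-f\big\|_{C^r(N)}<\delta.
\end{equation}

\emph{Step 3: the network on the line.} Let $(p_i,q_i)$ be the pair that defines~$E^i$. Let $J\supset[-1,1]$ be a compact symmetric interval containing the supports of all $p_i,q_i$. Choose $0=c_0<c_1<\dots<c_M$ so that the gaps between the intervals $c_i+J$ exceed $4(D+1)$. Define
\[
g_0(s)=B(s)+(n-1)\sum_{i=1}^M\big(p_i(s-c_i)+q_i(-s-c_i)\big).
\]
Consider~\eqref{eq:net} on $\R^{2n}$ with this coupling function. While the shape is in~$\mathcal F$, the coupling within the populations contributes exactly~$1$ to each~$\dot x_k$ and~$1/n$ to each~$\dot y_j$. Pass to a frame with velocity~$1/n$ and multiply time by $(n-1)/n$. The equations become
\[
\dot x_k=1+\frac\e{n-1}\sum_jg_0(x_k-y_j),\qquad\dot y_j=\frac\e{n-1}\sum_kg_0(y_j-x_k).
\]
All differences $x_k-y_j$ lie within $D+1$ of each other. They therefore meet at most one of the intervals $\pm c_i+J$ at a time, and between these passages the shape is constant. Up to a translation, the system near~$c_i$, $i\geq1$, is~\eqref{eq:scat} for $(\e p_i,\e q_i)$. Near~$-c_i$ it is~\eqref{eq:scat} for $(\e\check q_i,\e\check p_i)$. Near~$0$ it is the system of Lemma~\ref{lem:core}.

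As $x_1-y_1$ goes from~$-\infty$ to~$+\infty$, a shape in $\Psi(N)$ is thus transformed successively by
\[
(E^M_{\e,-})^{-1},\ \dots,\ (E^1_{\e,-})^{-1},\ G_\e,\ E^1_{\e,+},\ \dots,\ E^M_{\e,+}.
\]
Each shape between two passages is a point of $\Psi(N_2)$ or the image of such a point under an initial part of~$w$. It therefore lies in~$U$. By Lemma~\ref{lem:core} and the choice of~$\tau$, the shape never leaves~$\mathcal F$, which justifies the equations used. The total map is $w_{\e,+}\circ G_\e\circ w_{\e,-}^{-1}$.

\emph{Step 4: the network on the circle.} For large~$L$ define $g(\phi)=g_0(L\phi/2\pi)$ for $|\phi|\leq\pi$. This is a smooth function on~$\T$. Multiplying phases and time by $2\pi/L$ turns the motion from $x_1-y_1=-L/2$ to $x_1-y_1=L/2$ into a first return to the section $x_1-y_1=\pi$, with the same velocities. In the chart $\frac{2\pi}L\Psi$ the return map is the composition in~\eqref{eq:approx}. Differences within the populations are at most $2\pi D/L<1$. Before rescaling, the passages take a time that is bounded independently of~$L$. The remaining time, during which $\dot x_k=1$ and $\dot y_k=1/n$ in the original frame, tends to infinity with~$L$. This gives the mean velocities.
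\end{proof}

\section{Examples and classification of chaotic weak chimeras}\label{sec:ex}

\subsection{Chimeras of Lorenz type}

To obtain chaos from Theorem~\ref{thm:persist} we need a pseudohyperbolic set for one population. For $n=4$ such attractors were found in~\cite{KKST} near a degenerate splay state. We give a direct construction for all $n\geq4$. It uses the Lorenz equations
\begin{equation}\label{eq:lorenz}
\dot\xi_1=10(\xi_2-\xi_1),\quad\dot\xi_2=28\xi_1-\xi_2-\xi_1\xi_3,\quad\dot\xi_3=\xi_1\xi_2-\tfrac83\xi_3.
\end{equation}
By the theorems of Tucker~\cite{Tucker} and of Morales, Pacifico and Pujals~\cite{MPP}, these equations have a singular hyperbolic attractor; see \cite[Section~2]{AM}. Thus they have a compact, invariant, asymptotically stable set with a dominated splitting $E^s\oplus E^{cu}$ such that the flow contracts~$E^s$ and expands area in~$E^{cu}$ at uniform exponential rates. This set is pseudohyperbolic for the time-one map.

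\begin{prop}\label{prop:lorenz}
For every $n\geq4$ there is a smooth~$g$ for which~\eqref{eq:one} has a compact, invariant, asymptotically stable, pseudohyperbolic set $\Ai\subset\mathcal C$.
\end{prop}

\begin{proof}
Call a vector field on $\R^n/\R\one$ \emph{pairwise} if it has the form $\sum_{k\neq j}h_{kj}(v_k-v_j)\partial_{v_k}$ with smooth~$h_{kj}$. On any bounded set, such a field is affinely conjugate to the reduction of a system~\eqref{eq:one}. Indeed, choose $\beta\in\mathcal C$ with distinct differences modulo~$2\pi$ and put $y=\beta+\eta v$. For small~$\eta$ the prescriptions $g(\beta_k-\beta_j+\eta s)=n\eta\,h_{kj}(s)$, for~$s$ in a bounded interval, concern disjoint arcs. So they extend to a smooth function~$g$.

Every linear field is pairwise, because $v_j-v_i=(v_k-v_i)-(v_k-v_j)$. The quadratic field
\[
Z=\frac12\sum_{j=1}^4(-1)^{j+1}(v_j-v_{j+1})^2(\partial_{v_j}+\partial_{v_{j+1}}),
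\]
with indices taken modulo~$4$, is also pairwise. Put
\[
\xi_1=v_1-v_2+v_3-v_4,\qquad\xi_2=v_1-v_3,\qquad\xi_3=v_2-v_4,
\]
and $d_{ij}=(v_i-v_j)^2$. Then $Z\xi_1=0$ and
\begin{align*}
Z\xi_2&=\tfrac12(d_{12}+d_{23}-d_{34}-d_{41})=-\xi_1\xi_3,\\
Z\xi_3&=\tfrac12(d_{12}-d_{23}-d_{34}+d_{41})=\xi_1\xi_2.
\end{align*}
So for $n=4$ the Lorenz field~\eqref{eq:lorenz} is pairwise.

For $n>4$ add the coordinates $\zeta_k=\mu(v_k-v_4)$, $k\geq5$, with $\mu>0$. The sum of~$Z$ and a suitable linear field gives~\eqref{eq:lorenz} together with $\dot\zeta_k=-K\zeta_k-\frac\mu2(d_{34}-d_{41})$. Here $d_{34}-d_{41}$ is a quadratic form in~$\xi$. If we set $\mu=0$ in these equations and take~$K$ large, the product of the Lorenz attractor with $\{\zeta=0\}$ is pseudohyperbolic. By Lemma~\ref{lem:ph} the time-one map still has an asymptotically stable pseudohyperbolic set for small $\mu>0$. This set is locally maximal and the flow commutes with its time-one map, so it is invariant and asymptotically stable for the flow.
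\end{proof}

\begin{cor}\label{cor:lorenz}
Let $n\geq4$ and let $I\subset(-\infty,1)$ be a compact interval. There is a trigonometric polynomial~$g$ such that~\eqref{eq:net} has a robustly chaotic chimera attractor in $\Delta\times\mathcal C$ for every $\e\in I$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:persist} to the set of Proposition~\ref{prop:lorenz}. The hypotheses of Lemma~\ref{lem:crit} and the contraction towards the invariant subspace $\Delta\times\T^n$ are open conditions on $(g,\e)\in C^1(\T)\times\R$. Since~$I$ is compact, we can replace~$\gh$ by a $C^1$-close trigonometric polynomial.
\end{proof}

\subsection{Uniformly hyperbolic chimeras}

\begin{cor}\label{cor:hyp}
Let $n\geq2$ and let $I\subset(-\infty,1)\setminus\{0\}$ be a compact interval. There is a trigonometric polynomial~$g$ such that for every $\e\in I$ the network~\eqref{eq:net} has a robustly chaotic chimera attractor~$A_\e$ that is itself a weak chimera. The quotient $A_\e/\T$ is a transitive uniformly hyperbolic attractor. It carries a Sinai--Ruelle--Bowen measure with $n-1$ positive Lyapunov exponents.
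\end{cor}

\begin{proof}
Plykin~\cite{Plykin} constructed a diffeomorphism of the two-sphere with a source and a nontrivial hyperbolic attractor. Pass to an iterate and remove the source. This gives an orientation-preserving diffeomorphism of~$\R^2$ with a topologically mixing hyperbolic attractor of unstable dimension one. Let~$f$ be the product of $n-1$ copies, and let~$N$ be a compact trapping neighborhood of the product attractor. This attractor is mixing and hyperbolic, with unstable dimension $n-1$.

Apply Theorem~\ref{thm:univ} with $r=1$ and small~$\delta$, and approximate~$g$ in~$C^1$ by a trigonometric polynomial. By structural stability of locally maximal hyperbolic sets \cite[Chapter~18]{KH}, each $\Lambda(P_\e)$ is a hyperbolic attractor conjugate to $\Lambda(f)$, with the same unstable dimension. In particular it is pseudohyperbolic, and Lemma~\ref{lem:crit} gives~$A_\e$. The suspension $A_\e/\T$ is a transitive hyperbolic attractor of a smooth flow, so it has a Sinai--Ruelle--Bowen measure~\cite{BR}. It is connected and its periodic orbits are dense. Points of~$A_\e$ above periodic orbits are recurrent. Hence~$A_\e$ is connected and chain-recurrent.
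\end{proof}

\subsection{Population sizes and coupling strengths that allow chaos}

\begin{thm}\label{thm:class}
Let $n\geq2$ and let $I\subset(-\infty,1]$ be a nonempty compact interval, possibly a single point. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a smooth~$g$ such that~\eqref{eq:net} has a chaotic chimera attractor for every $\e\in I$.
\item There is a trigonometric polynomial~$g$ such that~\eqref{eq:net} has a robustly chaotic chimera attractor for every $\e\in I$.
\item We have $1\notin I$, and if $n\leq3$ then also $0\notin I$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{lem:obs}. If (c) holds, then (b) follows from Corollary~\ref{cor:hyp} when $0\notin I$ and from Corollary~\ref{cor:lorenz} when $0\in I$.
\end{proof}

\section{Discussion}

The simulations in~\cite{BA} suggested that chaos on weak chimeras survives for a set of small~$\e$ of positive measure. For suitable coupling functions we have shown that it survives for every~$\e$ in an interval $[0,\e_0]$ with~$\e_0$ arbitrarily close to~$1$, and for every initial condition in an open set. Once the populations are coupled, they need not be chaotic on their own. Two populations of two oscillators then suffice, and no smaller network can have positive entropy, since its reduced phase space has dimension at most two.

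Our coupling functions depend on~$n$ and~$I$. We have no bound on their degree, and we prove nothing about the particular functions simulated in~\cite{BA,BPM,BMB}. The attractors of Corollary~\ref{cor:lorenz} have one fully synchronized population, as in~\cite{BA}. We have not shown that they are transitive, and their existence relies on Tucker's computer-assisted theorem. Theorem~\ref{thm:univ} and Corollary~\ref{cor:hyp} need no computer assistance. There each population occupies a short arc, so the chaotic fluctuations of the order parameters are small.

Two questions remain open. For $\e>1$ the speed $1-\e B$ changes sign, so the populations lock instead of passing each other, and a different mechanism would be needed. For $n\leq3$ we do not know whether one coupling function can give chaotic chimera attractors for all sufficiently small $\e>0$.

\end{document}
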